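\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the asymptotics for the generating function\\ of the Pearcey process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charlier and Moreillon found the asymptotics, including the constant term, of the generating function of the Pearcey process on $m$ large intervals. We give a short proof of their theorem which needs no Hamiltonian system, no opening of lenses and no Pearcey parametrix at the origin. It rests on a factorization of the jump matrix through rank-one projections, which turns the logarithmic derivatives of the generating function into contour integrals that are evaluated at leading order. The proof also covers complex parameters, and it removes the logarithmic factors from the known bounds on the derivatives of the error term.
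\end{abstract}

\noindent{\small{\sc AMS Subject Classification (2020)}: 41A60, 60B20, 30E25.}

\noindent{\small{\sc Keywords}: Pearcey point process, exponential moments, Barnes' $G$-function, Riemann--Hilbert problems.}

\section{Introduction and statement of results}

Near a point where the limiting density of a large Hermitian random matrix has a cusp, the eigenvalues are described by the Pearcey process \cite{BH,TW,BK}. This determinantal process on $\R$ depends on a parameter $\rho\in\R$, and its kernel is
\begin{equation*}
K^{\mathrm{Pe}}_{\rho}(x,y)=\frac{\mathcal{P}(x)\mathcal{Q}''(y)-\mathcal{P}'(x)\mathcal{Q}'(y)+\mathcal{P}''(x)\mathcal{Q}(y)-\rho\mathcal{P}(x)\mathcal{Q}(y)}{x-y},
\end{equation*}
with
\begin{equation*}
\mathcal{P}(x)=\frac{1}{2\pi}\int_{\R}e^{-\frac14t^4-\frac{\rho}{2}t^2+itx}dt,\qquad
\mathcal{Q}(y)=\frac{1}{2\pi}\int_{\mathcal{C}}e^{\frac14t^4+\frac{\rho}{2}t^2+ity}dt.
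\end{equation*}
Here $\mathcal{C}$ consists of the rays $\arg t=\frac{\pi}{4},-\frac{3\pi}{4}$, oriented inwards, and $\arg t=\frac{3\pi}{4},-\frac{\pi}{4}$, oriented outwards. Write $\mathcal{N}(x)$ for the number of points in $(-x,x)$. For $r>0$, $0<x_1<\dots<x_m$ and $\vec u\in\C^m$, set
\begin{equation*}
F(r\vec x,\vec u)=\mathbb{E}\bigg[\prod_{j=1}^{m}e^{u_j\mathcal{N}(rx_j)}\bigg].
\end{equation*}
The behavior of $F$ as $r\to+\infty$ was determined by Dai, Xu and Zhang \cite{DXZ} for $m=1$, and by Charlier and Moreillon \cite{CM} for all $m$. It involves Barnes' $G$-function and, with $\omega=e^{2\pi i/3}$, the functions
\begin{equation*}
\mu_\rho(x)=\frac{3\sqrt3}{4\pi}x^{\frac43}-\frac{\sqrt3\rho}{2\pi}x^{\frac23},\qquad
\sigma^2(x)=\frac{1}{\pi^2}\log\Big(\frac92x^{\frac43}\Big),\qquad
\Sigma(x,y)=\frac{1}{\pi^2}\log\frac{|y^{2/3}-\omega x^{2/3}|}{|y^{2/3}-x^{2/3}|}.
\end{equation*}

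\begin{theorem}\label{thm:main}
Let $m\geq1$ and $\Omega=\{\vec u\in\C^m:|\im u_j|<\frac{\pi}{2}\text{ for all }j\}$. As $r\to+\infty$,
\begin{multline}\label{main}
F(r\vec x,\vec u)=\exp\bigg(\sum_{j=1}^m u_j\mu_\rho(rx_j)+\sum_{j=1}^m\frac{u_j^2}{2}\sigma^2(rx_j)+\sum_{1\le j<k\le m}u_ju_k\Sigma(x_k,x_j)\\
+\sum_{j=1}^m2\log\big(G(1-\tfrac{u_j}{2\pi i})G(1+\tfrac{u_j}{2\pi i})\big)+\mathcal{E}\bigg),
\end{multline}
where $\mathcal{E}$ is analytic in $\vec u$, real for real $\vec u$, and for any fixed integers $k_1,\dots,k_m\geq0$ satisfies
\begin{equation}\label{error}
\partial_{u_1}^{k_1}\cdots\partial_{u_m}^{k_m}\mathcal{E}=\bigO(r^{-\frac23}).
\end{equation}
These estimates are uniform when $\rho$, $\vec u$ and $\vec x$ range over compact subsets of $\R$, $\Omega$ and $\{0<x_1<\dots<x_m\}$, respectively.
\end{theorem}

Theorem \ref{thm:main} contains \cite[Theorem 1.4]{CM}, where $\vec u$ is real and the bound \eqref{error} carries an extra factor $(\log r)^{k_1+\dots+k_m}$. Our main purpose is to simplify its proof.

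The argument of \cite{DXZ,CM}, recently applied to the tacnode process as well \cite{Xu}, starts from $\partial_r\log F$. It identifies this derivative with twice the Hamiltonian of a system of $6m+2$ differential equations, and analyzes a Riemann--Hilbert (RH) problem for both large and small $r$. It then computes the asymptotics of all $6m+2$ unknowns and extracts the constant term from differential identities for the Hamiltonian. We bypass the Hamiltonian representation, which is a separate result of \cite{CM} and is not reproved here. Three observations replace it.
\begin{itemize}
\item The jump matrix of the RH problem equals $e^{f\Pi_-}e^{-f\Pi_+}$, where $\Pi_\pm$ are rank-one projections and $f$ is a step function. Away from the points $\pm x_j$, including at the origin, one explicit formula then solves the jump condition exactly.
\item By the same factorization, $\partial_{u_j}\log F$ is the integral of a scalar function $W$ over a loop through $\pm x_j$. Along most of the loop, $W$ is close to the derivative of an elementary function.
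\item The local model at $\pm x_j$ is a differential equation which is homogeneous in its variable and its parameter. Euler's relation gives the antiderivative that is needed there, and this produces the $G$-function.
\end{itemize}
From the theory of the Pearcey process we use only a formula for the kernel and the leading saddle point asymptotics of the Pearcey integrals, both from \cite{BK}. No result of \cite{DXZ,CM} is used.

\paragraph{Related methods.} The link between resolvents and RH problems comes from \cite{IIKS,DIZ}, and the use of global and local parametrices from the Deift--Zhou method \cite{DZ}. Our global parametrix is essentially that of \cite{DXZ,CM}, and our local model is a form of the confluent hypergeometric parametrix of \cite{IK}. Differentiation in the thinning parameters is also established practice. The closest precedents are \cite{KKMST}, where the resolvent of a generalized sine kernel is integrated along the real line, and \cite{BB,CC}, where the corresponding integral for the Airy kernel is reduced by means of a Lax pair. The use of a parameter derivative as an antiderivative is related to \cite{CC,BIP}. Rank-one projections and functions like $W$ are standard in the theory of determinantal formulas \cite{BBE}. Finally, Proposition \ref{prop:glue} is a version of Cartan's matrix lemma \cite{Cartan}, proved by the usual $\bar\partial$ argument; see \cite{MM} for $\bar\partial$ methods in RH analysis.

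\paragraph{Outline.} The contour integral for $\partial_{u_j}\log F$ is derived in Section \ref{sec:diff}. In Section \ref{sec:asymp} we solve the RH problem on three open sets and glue the solutions. The integral is evaluated in Section \ref{sec:proof}. The local model is constructed in Appendix \ref{app}.

\section{Differential identity}\label{sec:diff}

We put $\eps=r^{-2/3}$, $\beta_j=\frac{u_j}{2\pi i}$, $x_0=0$ and $\C_\pm=\{\pm\im z>0\}$. Note that $|\re\beta_j|<\frac14$ on $\Omega$. The standard basis of $\C^3$ is written $e_+,e_-,e_0$, and
\begin{equation*}
\one=e_++e_-,\qquad E_\pm=e_\pm e_\pm^t,\qquad T=\diag(1,-1,1).
\end{equation*}
Powers and logarithms are principal unless stated otherwise. An estimate said to hold on a set of points $z$ is uniform on compact subsets of that set. It is also uniform in $\rho$ and $\vec u$ as in Theorem \ref{thm:main}, and for $\vec x$ in a small neighborhood of a given point, which suffices by compactness. Error terms that are analytic in $z$ can thus be differentiated.

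\subsection{Background from \cite{BK}}

For $a\in\{+,-,0\}$, let $\mathcal{P}_a(x)=\int_{\mathcal{C}_a}e^{-\frac14t^4-\frac{\rho}{2}t^2+itx}dt$, where
\begin{equation*}
\mathcal{C}_+=(-\infty,0]\cup[0,i\infty),\qquad\mathcal{C}_-=(i\infty,0]\cup[0,\infty),\qquad\mathcal{C}_0=(-i\infty,i\infty).
\end{equation*}
These are the functions $-p_2,p_1,p_5$ of \cite{BK}. Let $\Psi(z)$ be the entire invertible matrix with columns
\begin{equation*}
c_\rho\big(r^{\frac13}\mathcal{P}_a(rz),\ \mathcal{P}_a'(rz),\ r^{-\frac13}\mathcal{P}_a''(rz)\big)^t,\qquad a=+,-,0,
\end{equation*}
where $c_\rho\neq0$ is a normalizing constant. To describe its asymptotics, we label the cube roots of $z$ as $\eta_\pm=\omega^{\mp1}z^{1/3}$ and $\eta_0=z^{1/3}$, and define
\begin{gather*}
v(\eta)=(\eta^{-1},1,\eta)^t,\qquad w(\eta)=\tfrac13(\eta,1,\eta^{-1}),\qquad\theta(\eta)=\tfrac34r^{\frac43}\eta^4+\tfrac{\rho}{2}r^{\frac23}\eta^2,\\
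M(z)=\big(-v(\eta_+),\,v(\eta_-),\,v(\eta_0)\big),\qquad\Theta(z)=\diag\big(\theta(\eta_+),\theta(\eta_-),\theta(\eta_0)\big).
\end{gather*}
Direct substitution gives
\begin{equation}\label{elementary}
w(\eta_a)v(\eta_{a'})=\delta_{aa'},\qquad w(\eta)v'(\eta)=0,\qquad\theta(\eta_-)-\theta(\eta_+)=i\pi\mu_\rho(rz).
\end{equation}
We use two facts from \cite{BK}, written in the variable $z=x/r$. The first is \cite[(10.19)]{BK}:
\begin{equation}\label{kernel}
K(x,y):=rK_\rho^{\mathrm{Pe}}(rx,ry)=\frac{(e_--e_+)^t\,\Psi(y)^{-1}\Psi(x)\one}{2\pi i(x-y)}.
\end{equation}
The second is the saddle point estimate \cite[Lemma 8.1]{BK}, which is uniform for bounded $\rho$. With $J$ the matrix with columns $\one,e_-,e_-+e_0$, and for a suitable $c_\rho$, it states that for $z\neq0$,
\begin{equation}\label{saddle}
M(z)\big(I+\bigO(\eps)\big)e^{\Theta(z)}=\begin{cases}\Psi(z),&|\arg z|\le\frac{\pi}{4},\\ \Psi(z)J,&\frac{\pi}{4}\le\arg z\le\frac{3\pi}{4}.\end{cases}
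\end{equation}

\subsection{Rank-one projections}

Define the entire vector functions
\begin{equation*}
p=\Psi\one,\qquad q_\pm=e_\pm^t\Psi^{-1},\qquad h=\frac{q_--q_+}{2\pi i}.
\end{equation*}
Then $q_\pm p=1$, $hp=0$ and $K(x,y)=\frac{h(y)p(x)}{x-y}$. The matrices $\Pi_\pm=pq_\pm$ are rank-one projections. On $\C_\pm$ we write $q=q_\pm$ and $\Pi=\Pi_\pm$.

The substitution $t\mapsto-t$ shows that $\mathcal{P}_0$ is even and that $\mathcal{P}_\pm(-x)=\mathcal{P}_\mp(x)\pm\mathcal{P}_0(x)$. Consequently,
\begin{equation}\label{symmetry}
p(-z)=Tp(z),\qquad q(-z)=q(z)T,\qquad\Pi(-z)=T\Pi(z)T.
\end{equation}
Each $z\in\C\setminus\R$ has exactly one cube root $\zeta=\zeta(z)$ in the double sector $S=\{\frac{\pi}{3}<|\arg\eta|<\frac{2\pi}{3}\}$, namely $\zeta=\eta_\pm$ for $z\in\C_\pm$. This root is an odd function of $z$. We set $\Pi^\infty=v(\zeta)w(\zeta)$, so that $\Pi^\infty=ME_\pm M^{-1}$ on $\C_\pm$.

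\begin{lemma}\label{lem:pq}
On $\C_\pm$ we have
\begin{equation*}
p=\mp e^{\theta(\zeta)}\big(v(\zeta)+\bigO(\eps)\big),\qquad q=\mp e^{-\theta(\zeta)}\big(w(\zeta)+\bigO(\eps)\big),\qquad\Pi=\Pi^\infty+\bigO(\eps).
\end{equation*}
\end{lemma}
\begin{proof}
For $0<\pm\arg z\le\frac{\pi}{4}$, use the first case of \eqref{saddle}; the ratio $e^{\theta(\eta_\mp)-\theta(\eta_\pm)}$ is exponentially small by \eqref{elementary}. For $\frac{\pi}{4}\le\arg z\le\frac{3\pi}{4}$, use the second case together with $Je_+=\one$ and $e_+^tJ=e_+^t$. The remaining sectors follow from \eqref{symmetry}, since $v(-\eta)=-Tv(\eta)$ and $w(-\eta)=-w(\eta)T$.
\end{proof}

\subsection{The contour integral}

Let $f=\sum_ju_j\chi_{(-x_j,x_j)}$, where $\chi$ denotes an indicator function, and let $b=e^f-1$. By \cite[Theorem 2]{Sosh},
\begin{equation*}
F=F(r\vec x,\vec u)=\det(I+Kb)_{L^2(-x_m,x_m)},
\end{equation*}
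and this is an entire function of $\vec u$. We pose the associated RH problem on an arbitrary open subset $U$ of the Riemann sphere $\widehat\C$, without normalization.

\subsubsection*{RH problem for $Y$ on $U$}
\begin{itemize}
\item[(a)] $Y$ is an analytic and invertible $3\times3$ matrix function on $U\setminus[-x_m,x_m]$.
\item[(b)] Near each $x\in U\cap\R$ other than $\pm x_1,\dots,\pm x_m$, the function $Y(z)e^{f(x)\Pi(z)}$ extends across $\R$ to an analytic and invertible function.
\item[(c)] At those points $\pm x_j$ that lie in $U$, both $Y$ and $Y^{-1}$ grow at most logarithmically.
\end{itemize}
Since $e^{c\Pi}=I+(e^c-1)\Pi$ and $\Pi_-\Pi_+=\Pi_+$, condition (b) says that the boundary values $Y_\pm$ from $\C_\pm$ satisfy
\begin{equation}\label{jump}
Y_+=Y_-e^{f\Pi_-}e^{-f\Pi_+}=Y_-(I+2\pi i\,b\,ph).
\end{equation}
This is the usual jump relation of \cite{IIKS}. If $Y$ and $\widetilde Y$ are solutions on $U$, then $Y\widetilde Y^{-1}$ has no jump and only removable singularities, so it is analytic and invertible on $U$. By \eqref{symmetry}, $TY(-z)T$ is a solution on $-U$.

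Fix $\delta=\frac16\min_k(x_k-x_{k-1})$. Let $\gamma_j$ be the counterclockwise boundary of the rectangle with the four corners $\pm x_j\pm i\delta$.

\begin{proposition}\label{prop:diff}
Suppose that $Y$ is a solution on $\widehat\C$, and define $W=qY^{-1}(Yp)'$ on $\C\setminus\R$. Then $W$ is odd, $F\neq0$, and
\begin{equation}\label{diffid}
\partial_{u_j}\log F=\frac{1}{2\pi i}\oint_{\gamma_j}W(z)\,dz,\qquad j=1,\dots,m.
\end{equation}
\end{proposition}
\begin{proof}
By Liouville's theorem, $TY(-z)T$ equals $Y(z)$ up to a constant left factor. With \eqref{symmetry}, this shows that $W$ is odd.

By \eqref{jump} and $hp=0$, the functions $\hat p=Yp$ and $\hat h=hY^{-1}$ have no jump, so they are entire. Moreover $Y_+^{-1}-Y_-^{-1}=-2\pi i\,b\,p\hat h$, and Cauchy's formula gives
\begin{equation*}
Y(z)^{-1}=Y(\infty)^{-1}-\int_{-x_m}^{x_m}\frac{b(s)p(s)\hat h(s)}{s-z}\,ds.
\end{equation*}
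Consider the entire kernel $L(x,y)=\frac{\hat h(y)\hat p(x)}{x-y}$. For non-real $x\neq y$, partial fractions yield
\begin{equation*}
\int_{-x_m}^{x_m}L(x,s)b(s)K(s,y)\,ds=\frac{h(y)\big(Y(x)^{-1}-Y(y)^{-1}\big)\hat p(x)}{x-y}=K(x,y)-L(x,y).
\end{equation*}
By continuity, $LbK=K-L$ as operators, and so $(I-Lb)(I+Kb)=I$. As $Kb$ is trace class, it follows that $I+Kb$ is invertible, that $F\neq0$, and that $(I+Kb)^{-1}K=L$. Therefore
\begin{equation*}
\partial_{u_j}\log F=\Tr\big(L\,\partial_{u_j}b\big)=\int_{-x_j}^{x_j}e^{f}\,\hat h\hat p'\,dx.
\end{equation*}
On the other hand, the jump of $W$ is
\begin{equation*}
W_--W_+=(q_--q_+)Y_-^{-1}\hat p'-q_+(Y_+^{-1}-Y_-^{-1})\hat p'=2\pi i(1+b)\hat h\hat p'=2\pi i\,e^f\hat h\hat p'.
\end{equation*}
Since $W$ has at most logarithmic singularities, Cauchy's theorem on the two halves of the rectangle gives \eqref{diffid}.
\end{proof}

\section{Asymptotic analysis of $Y$ as $r\to+\infty$}\label{sec:asymp}

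Let $\mathcal{D}_j$ be the open disk of radius $2\delta$ centered at $x_j$. Put
\begin{equation*}
\mathcal{A}_1=\{|z|<x_1\},\qquad\mathcal{A}_k=\{x_{k-1}<|z|<x_k\}\quad(2\le k\le m),\qquad\mathcal{A}_{m+1}=\{|z|>x_m\}\cup\{\infty\}.
\end{equation*}
On $\mathcal{A}_k\cap\R$, the function $f$ equals $f_k=u_k+\dots+u_m$, with $f_{m+1}=0$. The sphere is covered by
\begin{equation*}
U_0=\C\setminus\R,\qquad U_1=\bigcup_{k=1}^{m+1}\mathcal{A}_k,\qquad U_2=\bigcup_{j=1}^m\big(\mathcal{D}_j\cup(-\mathcal{D}_j)\big).
\end{equation*}
We shall construct solutions $Y_\alpha$ on $U_\alpha$ such that
\begin{equation}\label{matching}
Y_\alpha Y_\nu^{-1}=I+\bigO(\eps)\quad\text{on }U_\alpha\cap U_\nu,\qquad\alpha,\nu\in\{0,1,2\}.
\end{equation}

\subsection{Global parametrix}

Define the even function
\begin{equation}\label{ell}
\ell(\eta)=\sum_{k=1}^m\beta_k\Big[\log\big(1-\bar\omega x_k^{2/3}\eta^{-2}\big)-\log\big(1-\omega x_k^{2/3}\eta^{-2}\big)\Big].
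\end{equation}
It is bounded near $0$ and is $\bigO(\eta^{-2})$ at infinity. Its $k$-th term is cut along $\partial S\cap\{|\eta|^3\le x_k\}$, and decreases by $u_k$ when $\eta$ enters $S$ through this cut. Hence $\ell+f_k\chi_S$ extends analytically to $\{\eta:\eta^3\in\mathcal{A}_k\}$. For $z\in\C\setminus\R$, set
\begin{equation*}
N(z)=\sum_{\eta^3=z}e^{\ell(\eta)}v(\eta)w(\eta),\qquad N_k(z)=N(z)e^{f_k\Pi^\infty(z)}=\sum_{\eta^3=z}e^{\ell(\eta)+f_k\chi_S(\eta)}v(\eta)w(\eta).
\end{equation*}
By \eqref{elementary}, the inverses are obtained by changing the signs of the exponents.

The last sum is symmetric in the three roots, so $N_k^{\pm1}$ extends analytically to $\mathcal{A}_k\setminus\{0,\infty\}$. The two omitted points are removable singularities, because $N_1^{\pm1}=\bigO(|z|^{-2/3})$ at $0$ and $N_{m+1}^{\pm1}=\bigO(1)$ at $\infty$. It follows that
\begin{equation*}
Y_0=N\ \text{ on }U_0,\qquad Y_1=N_ke^{-f_k\Pi}\ \text{ on }\mathcal{A}_k\quad(1\le k\le m+1)
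\end{equation*}
are solutions on $U_0$ and $U_1$. Both are invariant under $Y(z)\mapsto TY(-z)T$. By Lemma \ref{lem:pq},
\begin{equation}\label{match01}
Y_1Y_0^{-1}=Ne^{f_k\Pi^\infty}e^{-f_k\Pi}N^{-1}=I+\bigO(\eps)\quad\text{on }\mathcal{A}_k\setminus\R.
\end{equation}
The same computation works on all of $\C\setminus\R$.

\subsection{Local parametrix near $\pm x_j$}\label{sec:local}

Fix $j$, write $\beta=\beta_j$, and for $z\in\mathcal{D}_j$ let
\begin{equation*}
\xi=\xi(z)=\pi\mu_\rho(rz)-\pi\mu_\rho(rx_j),\qquad\text{so that}\quad\xi'(z)=\sqrt3\,\eps^{-2}\big(z^{\frac13}+\bigO(\eps)\big).
\end{equation*}
For large $r$ we thus have $\xi=\eps^{-2}(z-x_j)\tau(z)$, where $\log\tau$ is analytic and uniformly bounded, and $|\arg\tau|\le\frac{\pi}{4}$. Also, $\xi$ is real on the real axis, and $\eps^2\im\xi/\im z$ lies between two positive constants.

Let $\Lambda$ be the diagonal matrix with entries $\ell(\eta_a)+f_{j+1}\chi_S(\eta_a)$. Then
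\begin{equation}\label{Ndiag}
N_{j+1}=Me^{\Lambda}M^{-1},\qquad N_j=Me^{\Lambda+u_jE_\pm}M^{-1}\qquad\text{on }\mathcal{D}_j\cap\C_\pm.
\end{equation}
In $\Lambda$, the terms of \eqref{ell} with $k<j$ are analytic in $\mathcal{D}_j$, and the jumps of those with $k>j$ are canceled by $f_{j+1}\chi_S$. Up to analytic functions, the term $k=j$ contributes $\mp\beta\log(1-(x_j/z)^{2/3})$ to $\ell(\eta_\pm)$ and nothing to $\ell(\eta_0)$. Thus $\Lambda+\beta\log(z-x_j)(E_+-E_-)$ is analytic and bounded in $\mathcal{D}_j$.

Let $\Phi$ and $\Phi^\infty$ be the $2\times2$ matrices of Appendix \ref{app}, extended to $3\times3$ matrices by a last diagonal entry $1$. Define
\begin{equation*}
\Delta=\diag(\Delta_+,\Delta_-,\Delta_0)=e^{\Theta+\Lambda}\,\Phi^\infty(\xi)^{-1}.
\end{equation*}
The powers of $z-x_j$ cancel, so $\Delta$ is analytic and invertible in $\mathcal{D}_j$. By \eqref{elementary},
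\begin{equation*}
\log(\Delta_-/\Delta_+)=i\pi\mu_\rho(rx_j)+4\beta\log\eps+\bigO(1),
\end{equation*}
with an analytic error term. In particular,
\begin{equation}\label{Delta}
(\Delta_-/\Delta_+)^{\pm1}=\bigO(\eps^{-4|\re\beta|}),\qquad\big(\log(\Delta_-/\Delta_+)\big)'=\bigO(1).
\end{equation}
The local parametrix is
\begin{equation}\label{Y2}
Y_2=M\Delta\,\Phi(\xi)\,\Psi^{-1}e^{-f_{j+1}\Pi}\quad\text{on }\mathcal{D}_j,\qquad Y_2(z)=TY_2(-z)T\quad\text{on }-\mathcal{D}_j.
\end{equation}
Since $\Pi=\Psi\one e_\pm^t\Psi^{-1}$ on $\C_\pm$, we have in $\mathcal{D}_j$
\begin{equation*}
Y_2e^{f_{j+1}\Pi}=M\Delta\,\Phi(\xi)\,\Psi^{-1},\qquad Y_2e^{f_j\Pi}=M\Delta\,\Phi(\xi)e^{u_j\one e_\pm^t}\,\Psi^{-1}.
\end{equation*}
By Lemma \ref{lem:model}(a),(b), the first function is analytic off $(-\infty,x_j]$, the second is analytic off $[x_j,\infty)$, and the singularity at $x_j$ is logarithmic. Hence $Y_2$ is a solution on $U_2$.

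The errors $\bigO(\xi^{-1})$ in Lemma \ref{lem:model} lie in the upper left $2\times2$ block. For $z\ne x_j$, conjugation by $\Delta$ turns them into $\bigO(\eps^{2-4|\re\beta|})=\bigO(\eps)$. Using \eqref{saddle} and \eqref{Ndiag}, we obtain
\begin{alignat*}{2}
Y_2e^{f_{j+1}\Pi}&=M(I+\bigO(\eps))e^{\Lambda}e^{\Theta}\Psi^{-1}=(I+\bigO(\eps))N_{j+1}&\qquad&\text{on }\mathcal{D}_j\setminus(-\infty,x_j],\\
Y_2e^{f_{j}\Pi}&=M(I+\bigO(\eps))e^{\Lambda+u_jE_\pm}e^{\Theta}\Psi^{-1}=(I+\bigO(\eps))N_{j}&&\text{on }\mathcal{D}_j\setminus[x_j,\infty).
\end{alignat*}
Together with the computation \eqref{match01} and the symmetry $z\mapsto-z$, this proves \eqref{matching}.

\subsection{Final step}

\begin{proposition}\label{prop:glue}
For all large $r$, there is a solution $Y$ on $\widehat\C$ such that $YY_\alpha^{-1}=I+\bigO(\eps)$ on $U_\alpha$ for $\alpha=0,1,2$.
\end{proposition}
\begin{proof}
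Take a smooth partition of unity $(\varphi_\alpha)$ on $\widehat\C$ subordinate to $(U_\alpha)$. It is independent of $r$, and can be kept fixed when $\vec x$ varies slightly. On $U_\nu$, define the smooth function
\begin{equation*}
B_\nu=\sum_\alpha\varphi_\alpha Y_\alpha Y_\nu^{-1}=I+\sum_\alpha\varphi_\alpha\big(Y_\alpha Y_\nu^{-1}-I\big).
\end{equation*}
By \eqref{matching}, $B_\nu=I+\bigO(\eps)$ and $\bar\partial B_\nu=\bigO(\eps)$. On overlaps, $B_\nu=B_\alpha\cdot Y_\alpha Y_\nu^{-1}$, and the second factor is analytic and invertible. The compact supports of the $\varphi_\alpha$ cover the sphere. Hence for large $r$ every $B_\nu$ is invertible, and $V=(\bar\partial B_\nu)B_\nu^{-1}$ is a globally defined function, independent of $\nu$, with $\sup\|V\|=\bigO(\eps)$. It vanishes on a fixed neighborhood of $\infty$, where $\varphi_1=1$.

As $|s|^{-1}$ is locally integrable with respect to the area measure $d^2s$, the equation
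\begin{equation*}
R(z)=I+\frac{1}{\pi}\int_\C\frac{R(s)V(s)}{s-z}\,d^2s
\end{equation*}
can be solved by a Neumann series in the supremum norm. The solution is continuous on $\widehat\C$, equals $I+\bigO(\eps)$, and satisfies $\bar\partial R=-RV$. Thus $RB_\nu$ is analytic and invertible on $U_\nu$. The function $Y=RB_\nu Y_\nu$ does not depend on $\nu$ and has the required properties.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We apply Proposition \ref{prop:diff} to the solution $Y$ of Proposition \ref{prop:glue}. Fix $j$, keep the notation of Subsection \ref{sec:local}, and put $z_\pm=x_j\pm i\delta$. Since $W$ is odd, only the right side and the top side of the rectangle are needed:
\begin{equation}\label{twosides}
\pi i\,\partial_{u_j}\log F=\int_{z_-}^{z_+}W\,dz+\int_{z_+}^{-z_-}W\,dz.
\end{equation}
Both integrals will be expressed through the even analytic function $g=\theta(\zeta)+\ell(\zeta)$ on $\C\setminus\R$.

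\subsubsection*{The top side}
On $\C_+$ we have $Y=(I+\bigO(\eps))N$. By Lemma \ref{lem:pq}, $Yp=-e^g\tilde v$ and $qY^{-1}=-e^{-g}\tilde w$, where $\tilde v=v(\zeta)+\bigO(\eps)$ and $\tilde w=w(\zeta)+\bigO(\eps)$. Moreover $\tilde w\tilde v=qp=1$ exactly. Hence $W=g'+\tilde w\tilde v'=g'+\bigO(\eps)$ by \eqref{elementary}, and
\begin{equation}\label{top}
\int_{z_+}^{-z_-}W\,dz=g(z_-)-g(z_+)+\bigO(\eps).
\end{equation}

\subsubsection*{The right side}
On $\mathcal{D}_j$, the matrix $Y$ is given by \eqref{Y2} with $M$ replaced by an analytic matrix $\widetilde M=(I+\bigO(\eps))M$. So on $\mathcal{D}_j\cap\C_\pm$,
\begin{equation*}
Yp=e^{-f_{j+1}}\widetilde M\Delta\Phi\one,\qquad qY^{-1}=e^{f_{j+1}}e_\pm^t\Phi^{-1}(\widetilde M\Delta)^{-1},
\end{equation*}
where $\Phi=\Phi(\xi)$. Writing $\Phi\one e_\pm^t\Phi^{-1}=E_\pm+Z$, we get
\begin{equation*}
W=\xi'\,e_\pm^t\Phi^{-1}\Phi'\one+\Tr(CE_\pm)+\Tr(CZ),\qquad C=\Delta^{-1}\Delta'+\Delta^{-1}\widetilde M^{-1}\widetilde M'\Delta.
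\end{equation*}
We treat the three terms in reverse order, on the segment $[z_-,z_+]$.

The matrix $Z$ is traceless and vanishes outside the upper left $2\times2$ block. By \eqref{Delta}, that block of $C$ is a scalar matrix plus $\bigO(\eps^{-4|\re\beta|})$. By Lemma \ref{lem:model}(c), $\int\|Z\|\,|dz|=\bigO(\eps^2|\log\eps|)$. Since $4|\re\beta|<1$, the integral of $\Tr(CZ)$ is $\bigO(\eps)$.

The diagonal of $M^{-1}M'$ vanishes by \eqref{elementary}. With $\lambda_\pm$ as in \eqref{lambda}, this gives
\begin{equation*}
\Tr(CE_\pm)=(\log\Delta_\pm)'+\bigO(\eps)=\big(g-\lambda_\pm(\xi)\big)'+\bigO(\eps).
\end{equation*}

By Lemma \ref{lem:model}(d), the integral of the first term from $x_j$ to $z_\pm$ is $\lambda_\pm(\xi(z_\pm))+c_\pm+\bigO(\eps^2)$. Adding the three contributions, we find
\begin{equation}\label{right}
\int_{x_j}^{z_\pm}W\,dz=g(z_\pm)+c_\pm-g_\pm+\bigO(\eps),\qquad g_\pm:=\lim_{\C_\pm\ni z\to x_j}\big(g(z)-\lambda_\pm(\xi(z))\big).
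\end{equation}

\subsubsection*{Conclusion}
When \eqref{top} and \eqref{right} are inserted in \eqref{twosides}, the values $g(z_\pm)$ cancel:
\begin{equation}\label{almost}
\pi i\,\partial_{u_j}\log F=(c_+-c_-)+(g_--g_+)+\bigO(\eps).
\end{equation}
Let $\psi=\Gamma'/\Gamma$. By \cite[5.17.4]{DLMF}, $\frac{d}{d\beta}\log G(1+\beta)=\frac12\log2\pi-\frac12-\beta+\beta\psi(1+\beta)$. Therefore
\begin{equation*}
c_+-c_-=-2\beta+\beta\psi(1-\beta)+\beta\psi(1+\beta)=\frac{d}{d\beta}\log\big(G(1-\beta)G(1+\beta)\big).
\end{equation*}
Next, $g_--g_+$ is the limit of $g(\bar z)-g(z)-2\beta\log|\xi(z)|$ as $z\to x_j$ in $\C_+$. For such $z$ we have $\zeta^2=\omega z^{2/3}$ and $\zeta(\bar z)=\overline{\zeta(z)}$. Hence $\theta(\bar\zeta)-\theta(\zeta)\to i\pi\mu_\rho(rx_j)$ by \eqref{elementary}, while \eqref{ell} gives
\begin{equation*}
\ell(\bar\zeta)-\ell(\zeta)=2\sum_{k=1}^m\beta_k\log\frac{|z^{2/3}-x_k^{2/3}|}{|z^{2/3}-\omega x_k^{2/3}|}.
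\end{equation*}
A term with $k\neq j$ tends to $-2\pi^2\beta_k\Sigma(x_k,x_j)$. For $k=j$, we use
\begin{equation*}
\lim_{z\to x_j}\frac{|z^{2/3}-x_j^{2/3}|}{|z^{2/3}-\omega x_j^{2/3}|\,|\xi(z)|}=\frac{2}{3\sqrt3\,x_j\xi'(x_j)}=\frac{2+\bigO(\eps)}{9(rx_j)^{4/3}}=e^{-\pi^2\sigma^2(rx_j)+\bigO(\eps)}.
\end{equation*}
After division by $\pi i$, formula \eqref{almost} becomes
\begin{equation*}
\partial_{u_j}\log F=\mu_\rho(rx_j)+u_j\sigma^2(rx_j)+\sum_{k\neq j}u_k\Sigma(x_k,x_j)+2\,\partial_{u_j}\log\big(G(1-\beta_j)G(1+\beta_j)\big)+\bigO(\eps).
\end{equation*}
Since $\Sigma$ is symmetric, the explicit terms on the right form the $u_j$-derivative of the explicit part of the exponent in \eqref{main}.

Take any compact convex subset of $\Omega$ that contains $\vec0$. For large $r$, the function $F$ has no zero there, by Propositions \ref{prop:diff} and \ref{prop:glue}. As $F(r\vec x,\vec0)=1$, formula \eqref{main} defines an analytic function $\mathcal{E}$ on this set which vanishes at $\vec 0$ and is real for real $\vec u$. We have just shown that its gradient is $\bigO(\eps)$. Integration along the segment from $\vec0$ to $\vec u$ gives $\mathcal{E}=\bigO(\eps)$. Cauchy's estimates in $\vec u$, applied on a slightly larger compact set, then give \eqref{error}. \qed

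\appendix
\section{The confluent hypergeometric model}\label{app}

Here $e_+,e_-$ is the standard basis of $\C^2$, and $\one$ and $E_\pm$ are defined as before. Let $|\re\beta|<1$ and $u=2\pi i\beta$. Put $\Phi^\infty=\diag(d_+,d_-)$, where
\begin{equation}\label{lambda}
d_\pm=\frac{e^{i\pi\beta/2}}{\Gamma(1\mp\beta)}e^{\lambda_\pm(\xi)},\qquad\lambda_+(\xi)=-\beta\log\xi,\qquad\lambda_-(\xi)=\beta\log\xi+i\xi.
\end{equation}
We write $S_\pm=\{\frac{\pi}{4}\le\pm\arg\xi\le\frac{3\pi}{4}\}$.

\begin{lemma}\label{lem:model}
There is a $2\times2$ matrix $\Phi(\xi)=\Phi(\xi;\beta)$ with the following properties, uniformly for $\beta$ in compact sets.
\begin{itemize}
\item[\rm(a)] $\Phi$ is analytic and invertible on $\C\setminus(-\infty,0]$, and $\Phi^{\pm1}=\bigO(\log\xi)$ as $\xi\to0$. As $\xi\to\infty$ in closed subsectors of $|\arg\xi|<\pi$, we have $\Phi=(I+\bigO(\xi^{-1}))\Phi^\infty$.
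\item[\rm(b)] The function equal to $\Phi e^{u\one e_\pm^t}$ on $\C_\pm$ extends to an analytic and invertible function on $\C\setminus[0,\infty)$. As $\xi\to\infty$ in closed subsectors of $0<\arg\xi<2\pi$, it equals $(I+\bigO(\xi^{-1}))\Phi^\infty e^{uE_\pm}$.
\item[\rm(c)] For $\xi\in S_\pm$, we have $\Phi\one e_\pm^t\Phi^{-1}-E_\pm=\bigO\big(\log(1+|\xi|^{-1})\big)$.
\item[\rm(d)] As $\xi\to\infty$ in $S_\pm$,
\begin{equation*}
\int_0^\xi e_\pm^t\Phi(s)^{-1}\Phi'(s)\one\,ds=\lambda_\pm(\xi)+c_\pm+\bigO(\xi^{-1}),\qquad c_\pm=\frac{i\pi\beta}{2}\mp\beta\pm\beta\psi(1\mp\beta).
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
For $|\arg\xi|<\pi$, put $\alpha=\frac12(\pi-\arg\xi)$. Cut the $t$-plane along the two rays from $0$ and from $1$ in the direction $e^{i\alpha}$; the factor $e^{i\xi t}$ decays along them. Choose $\arg t$ and $\arg(t-1)$ in $(\alpha-2\pi,\alpha)$. The columns $\Phi e_+$ and $\Phi e_-$ are defined as
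\begin{equation}\label{loop}
\frac{1}{2\pi i}\int e^{i\xi t}\,t^{\beta}(t-1)^{-\beta}\begin{pmatrix}t^{-1}\\(t-1)^{-1}\end{pmatrix}dt,
\end{equation}
taken counterclockwise around the cut from $0$ and the cut from $1$, respectively. Small changes of $\alpha$ do not affect these integrals, so they are analytic in $\xi$ and $\beta$. Integration by parts gives
\begin{equation}\label{ode}
\Phi'=A\Phi,\qquad A=\begin{pmatrix}0&0\\0&i\end{pmatrix}+\frac{\beta}{\xi}A_0,\qquad A_0=\begin{pmatrix}-1&1\\-1&1\end{pmatrix}.
\end{equation}
The two loops add up to a circle around $[0,1]$, on which $t^\beta(t-1)^{-\beta}=(1-t^{-1})^{-\beta}$. Hence $y:=\Phi\one$ is entire in $\xi$, and $y(0)=\one$ for every $\beta$.

(a) Substitute $s=i\xi t$ in the first column and $s=i\xi(t-1)$ in the second. Watson's lemma and Hankel's formula $\frac{1}{2\pi i}\int e^ss^{-a}ds=1/\Gamma(a)$ give the stated asymptotics; for the first column, note that $\arg(t-1)=-\pi$ at $t=0$. In particular, the solution $\Phi$ of \eqref{ode} is invertible. Since $A_0^2=0$, the Frobenius method shows that $\Phi$ equals $(I+\bigO(\xi))(I+\beta A_0\log\xi)$ times a constant invertible matrix, with the first factor entire. This gives the bound at $0$. It also shows that an entire solution of \eqref{ode} is determined by its value at $0$.

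(b) With $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, put $\widetilde\Phi(\xi)=e^{u+i\xi}\sigma_1\Phi(-\xi;-\beta)\sigma_1$ for $\xi\notin[0,\infty)$. This function also solves \eqref{ode}. By (a) and the relation $\log(-\xi)=\log\xi\mp i\pi$ on $\C_\pm$, it has the asymptotics stated in (b). It remains to show that $\widetilde\Phi=\Phi e^{u\one e_\pm^t}$ on $\C_\pm$, which we test on the basis $\one,e_\mp$. The solution $\widetilde\Phi\one$ is entire with value $e^u\one$ at $0$, so $\widetilde\Phi\one=e^u\Phi\one$. The solutions $\widetilde\Phi e_\mp$ and $\Phi e_\mp$ are both subdominant as $\xi\to\pm i\infty$ and have the same leading term, so they coincide. This proves the identity.

(c) In $S_\pm$ the ratio $d_\mp/d_\pm$ decays exponentially. So (a) gives
\begin{equation}\label{dominant}
y=d_\pm\big(e_\pm+\bigO(\xi^{-1})\big),\qquad e_\pm^t\Phi^{-1}=d_\pm^{-1}\big(e_\pm^t+\bigO(\xi^{-1})\big),\qquad\xi\to\infty.
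\end{equation}
This proves the bound for large $\xi$. For bounded $\xi$, it follows from $y=\bigO(1)$ and (a).

(d) Let $\mathsf{D}=\xi\partial_\xi+\beta\partial_\beta$. The matrix $A$ is homogeneous of degree $0$ in $(\xi,\beta)$, so $\mathsf{D}A=0$. Therefore $(\mathsf{D}y)'=y'+\mathsf{D}(Ay)=y'+A\,\mathsf{D}y$, that is,
\begin{equation*}
(\Phi^{-1}\mathsf{D}y)'=\Phi^{-1}y'.
\end{equation*}
Since $\mathsf{D}y=\bigO(\xi)$ at $0$, the integral in (d) equals $e_\pm^t\Phi^{-1}\mathsf{D}y$. The estimates \eqref{dominant} hold in slightly larger sectors and are locally uniform in $\beta$. By Cauchy's estimates, $\mathsf{D}$ therefore maps their error terms to $\bigO(\xi^{-1})$. Using also the exact identity $e_\pm^t\Phi^{-1}y=1$, we conclude that
\begin{equation*}
e_\pm^t\Phi^{-1}\mathsf{D}y=\mathsf{D}\log d_\pm+\bigO(\xi^{-1})=\lambda_\pm(\xi)+c_\pm+\bigO(\xi^{-1}).\qedhere
\end{equation*}
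\end{proof}

\end{document}
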